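\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The possible speeds of self-maps and semigroups]{On the possible speeds for holomorphic self-maps and semigroups of the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to bounded errors, all the ways in which an orbit of a holomorphic self-map of the unit disk, or of a semigroup of such maps, can approach a boundary Denjoy-Wolff point. The orthogonal and the tangential speed are governed by the sum and the ratio of two increasing $1$-Lipschitz functions, and every such pair of functions occurs. In particular, the possible Euclidean rates of convergence are, up to bounded factors, exactly the functions $g$ tending to zero for which $\log g$ and $g^{-2}$ are both convex. We also find all possible pairs of power rates for the distances to the Denjoy-Wolff point and to the unit circle, and the largest fraction of its value that the total speed can lose.
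\end{abstract}

\maketitle

\section{Introduction}
A holomorphic self-map $f$ of the unit disk $\D$ is \emph{non-elliptic} if it has no fixed point. A \emph{non-elliptic semigroup} is a family $(\phi_t)_{t\ge0}$ of holomorphic self-maps of $\D$ such that\\
(a) $\phi_0=\mathrm{id}$ and $\phi_{t+s}=\phi_t\circ\phi_s$;\\
(b) $\phi_t(z)$ depends continuously on $t$;\\
(c) $\phi_t$ is non-elliptic for $t>0$.\\
We treat maps and semigroups together. We put $z_t=f^t(0)$, $t=0,1,2,\dots$, in the first case, and $z_t=\phi_t(0)$, $t\ge0$, in the second. In both cases $z_t$ tends to a point $\tau\in\partial\D$, the \emph{Denjoy-Wolff point}. A semigroup is linearized by its \emph{Koenigs function}, the conformal map $h$ with $h(0)=0$ and $h\circ\phi_t=h+t$, and $\Omega=h(\D)$ is its \emph{Koenigs domain}. Our general reference is \cite{BCD}.

\medskip

Let $\rho_{\D}$ be the distance induced by the metric $|dz|/(1-|z|^2)$, and let $z_t'$ be the point of the diameter $(-\tau,\tau)$ nearest to $z_t$. Following Bracci \cite{Bra}, we consider the \emph{total}, \emph{orthogonal}, and \emph{tangential speeds}
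\[
v(t)=\rho_{\D}(0,z_t),\qquad v^o(t)=\rho_{\D}(0,z_t'),\qquad v^T(t)=\rho_{\D}(z_t,z_t').
\]
Their Euclidean meaning is given by
\begin{equation}\label{dict}
|z_t-\tau|\asymp e^{-2v^o(t)},\qquad 1-|z_t|\asymp e^{-2v(t)},\qquad v=v^o+v^T+O(1).
\end{equation}
A change of the starting point, or a conjugation, alters the speeds by bounded terms. So it is natural to study them modulo bounded functions.

Several restrictions on the speeds of a semigroup are known. Betsakos \cite{Bets} proved that $v^o(t)\ge\frac14\log t-C$; see \cite{BeCD}, \cite{BCZ} for refinements. Cordella \cite{Cor} proved that $v^T(t)\le\frac12\log t+C$ for large $t$. Continuing the work of Bracci, Cordella, and Kourou \cite{BCK}, Betsakos and Karamanlis \cite{BK} showed that $v^o$ is strictly increasing. They also constructed semigroups for which $v$ is not eventually increasing, or oscillates between different powers of $t$. For single maps, Christodoulou and Zarvalis \cite{CZ} obtained lower bounds under assumptions on the Koenigs domain. These inequalities and examples are partial answers to one question.

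\medskip

{\bf Question:} Which functions are the speeds of a non-elliptic map or semigroup?

\medskip

To state the answer, we call a pair of functions $\delta_+,\delta_-:[0,\infty)\to(0,\infty)$ \emph{admissible} if $\delta_+(0)=\delta_-(0)$ and
\[
0\le\delta_\pm(t')-\delta_\pm(t)\le t'-t,\qquad 0\le t\le t'.
\]
We refer to $\delta_\pm$ as the \emph{widths}, and set $\Delta=\delta_++\delta_-$, $\delta=\min(\delta_+,\delta_-)$,
\[
a(t)=\frac12\int_0^t\frac{dx}{\delta_+(x)+\delta_-(x)},\qquad
b(t)=\frac12\left|\log\frac{\delta_+(t)}{\delta_-(t)}\right|.
\]
The pair \emph{describes the speeds with constant $M$} if, for every $t$,
\begin{align}
&|v^o(t)-a(t)|\le M,\label{orth}\\
&|v^T(t)-b(t^*)|\le M\quad\text{for some $t^*\ge0$ with }|a(t^*)-a(t)|\le M.\label{tang}
\end{align}

\begin{theorem}\label{Th1}
{\rm(a)} The speeds of every non-elliptic map, and of every non-elliptic semigroup, are described by an admissible pair. For semigroups, the constant is absolute.\\
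{\rm(b)} Every admissible pair describes, with an absolute constant, the speeds of some non-elliptic semigroup.
\end{theorem}

The times $t$ and $t^*$ are so close that the orthogonal speed cannot distinguish them. Since $(\log\Delta)'\le4a'$ and $1/(t+\delta(0))\le 4a'$, we have
\begin{equation}\label{tstar}
\Delta(t^*)\asymp\Delta(t),\qquad t^*+\delta(0)\asymp t+\delta(0).
\end{equation}
As $e^{-2b}\asymp\delta/\Delta$, we may take $t^*=t$, after enlarging $M$, whenever $\delta(2t)/\delta(t)$ is bounded. We show in Section \ref{total} that $t^*$ cannot simply be replaced by $t$ in the theorem.

One may think of $\pi\delta_\pm(t)$ as effective widths of $\Omega$ above and below the point $t$. The pairs $(1,1)$, $(1+t,1)$, and $(1+t,1+t)$ correspond to a strip, a horizontal half-plane, and a slit plane. Thus \eqref{orth} has the form of the Ahlfors distortion estimate \cite[Chapter V]{GM}, but it is two-sided and requires no regularity. The form of \eqref{tang} is suggested by the theorem of Bracci, Contreras, D\'iaz-Madrigal, Gaussier, and Zimmer \cite{BCDGZ}, which characterizes non-tangential convergence by the ratio of the Euclidean distances from $t$ to the two sides of $\partial\Omega$. Those distances cannot be used in \eqref{orth}: in a symmetric sector of opening $2\theta<\pi$ they grow like $t\sin\theta$, while the widths must grow like $t\theta/\pi$. Our widths are defined explicitly in \eqref{widths}.

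\medskip

The inequalities of Betsakos and Cordella correspond to the trivial bounds $\Delta(t)\le\Delta(0)+2t$ and $e^{2b(t)}\le1+t/\delta(0)$. The point of Theorem \ref{Th1} is that it lists \emph{all} the restrictions. For the Euclidean rate of convergence, the list is short. Recall that a map has \emph{positive step} if the decreasing sequence $\rho_\D(z_n,z_{n+1})$ does not tend to zero; this includes the hyperbolic maps.

\begin{theorem}\label{Th2}
For a sequence $(\varepsilon_n)$ of positive numbers, the following are equivalent.\\
{\rm(a)} There is a non-elliptic map with $|f^n(0)-\tau|\asymp\varepsilon_n$.\\
{\rm(b)} There is a non-elliptic semigroup with $|\phi_n(0)-\tau|\asymp\varepsilon_n$.\\
{\rm(c)} $\varepsilon_n\asymp g(n)$ for a continuous function $g:[0,\infty)\to(0,\infty)$, tending to $0$, such that $\log g$ and $g^{-2}$ are convex.\\
The equivalence remains true if we require that $f$ and $\phi_1$ have positive step, and replace $g^{-2}$ by $g^{-1}$.
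\end{theorem}

In particular, up to a bounded term, the orthogonal speed is not only increasing but concave. Theorem \ref{Th1} also shows how the two speeds constrain each other. For power rates, the possible exponents form a half-strip with a segment attached.

\begin{theorem}\label{Th3}
Let $p,q\in\R$. There is a non-elliptic map with
\[
|z_n-\tau|=n^{-p+o(1)}\qquad\text{and}\qquad 1-|z_n|=n^{-q+o(1)}
\]
if and only if either $\frac12\le p=q<1$, or $1\le p\le q\le p+1$. Each such pair is realized by a semigroup with $|z_t-\tau|\asymp t^{-p}$ and $1-|z_t|\asymp t^{-q}$ for $t\ge1$.
\end{theorem}

Finally, we find the true size of the failure of monotonicity discovered in \cite{BK}.

\begin{theorem}\label{Th4}
For every non-elliptic map or semigroup there is a constant $C$ such that $v(t')\ge\frac12v(t)-C$ whenever $t'\ge t$. There exist a non-elliptic semigroup and times $x_n<x_n'$ tending to infinity such that $v(x_n')/v(x_n)\to\frac12$.
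\end{theorem}

To prove Theorem \ref{Th1}, we transfer the generator to a strip and split it into two factors, one for each edge. The primitive of one factor gives a harmonic function which increases along orbits, at a rate determined by the other factor. The Hayman-Wu theorem allows us to integrate this rate. The splitting comes from the classical exponential representation of Pick functions \cite{AD}; Kwa\'snicki \cite{Kw} used that representation, and a similar factorization, to study the curves on which Rogers functions are real. For single maps we use the fact that, in a convex domain, a self-map minus the identity is a generator; see \cite{RS}. A different way of attaching a semigroup to a map is developed in \cite{BR}, \cite{CZ}.

\section{Preliminaries}
We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. In this section the constants are absolute unless we say otherwise.

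\subsection{The strip}
Let $\Sigma=\{\zeta=s+iy:0<y<\pi\}$. The function
\[
\kappa(z)=\log\Big(i\,\frac{\tau+z}{\tau-z}\Big)
\]
maps $\D$ conformally onto $\Sigma$. It sends $0$ to $i\pi/2$, and the diameter $(-\tau,\tau)$ to the line $y=\pi/2$. The hyperbolic metric of $\Sigma$ is $|d\zeta|/(2\sin y)$, and the vertical segments are geodesics. Hyperbolic disks in $\Sigma$ are convex, because $\Sigma$ is convex. On a hyperbolic disk of fixed radius, $\sin y$ and all positive harmonic functions vary by bounded factors, and the Euclidean diameter of such a disk is comparable to $\sin y$.

The function
\[
u(\zeta)=\log\Im e^\zeta=s+\log\sin y
\]
is concave. By Julia's Lemma, a map with Denjoy-Wolff point $\tau$, transferred to $\Sigma$, does not decrease $u$. Hence, if $\kappa(z_t)=s+iy$, then $s\ge-\log\sin y\ge0$, and
\begin{equation}\label{speeds}
v^o(t)=\frac s2,\qquad v^T(t)=\frac12\Big|\log\tan\frac y2\Big|=\frac12\log\frac1{\sin y}+O(1).
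\end{equation}
Also $|z_t-\tau|\asymp e^{-s}$ and $1-|z_t|\asymp e^{-s}\sin y$, which gives \eqref{dict}.

\subsection{Generators and admissible pairs}
Let $\mathcal L$ be the class of functions $L(\zeta)=e^{-\zeta}P(e^\zeta)$, where $P\not\equiv0$ is holomorphic in the upper half-plane and $\Im P\ge0$. Equivalently, $L$ is holomorphic and zero-free in $\Sigma$, and $-y\le\arg L\le\pi-y$. By the Berkson-Porta theorem \cite{BP}, the non-elliptic semigroups with Denjoy-Wolff point $\tau$ correspond under $\kappa$ exactly to the flows $\zeta'=L(\zeta)$ with $L\in\mathcal L$. Let $H$ be the primitive of $1/L$ with $H(i\pi/2)=0$. Then $H\circ\kappa$ is the Koenigs function of the semigroup, so $H$ is univalent.

The bounded harmonic function $\arg L$ has boundary values $\pi\alpha_-(\sigma)$ at $\sigma\in\R$ and $-\pi\alpha_+(\sigma)$ at $\sigma+i\pi$, where $\alpha_\pm:\R\to[0,1]$ are measurable. The Poisson formula gives $\arg L=\theta_--\theta_+$, where
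\[
\theta_\pm(\zeta)=\sin y\int_\R\alpha_\pm(\sigma)K_\pm(\zeta,\sigma)\,d\sigma,\qquad
K_\pm(\zeta,\sigma)=\frac1{2(\cosh(s-\sigma)\pm\cos y)}.
\]
These are harmonic functions with $0\le\theta_+\le y$ and $0\le\theta_-\le\pi-y$. Set
\[
F_\pm(\zeta)=\exp\int_\R\alpha_\pm(\sigma)\Big(\frac{e^\zeta}{e^\zeta\pm e^\sigma}-\chi_{(-\infty,0)}(\sigma)\Big)d\sigma .
\]
A direct calculation gives $\arg F_\pm=\pm\theta_\pm$ and $|F_\pm'/F_\pm|\le\theta_\pm/\sin y$. Therefore, for some $c>0$,
\begin{equation}\label{fact}
\frac1L=cF_+F_-,\qquad \Big|\frac{L'}L\Big|\le\frac{\theta_++\theta_-}{\sin y}\le\frac\pi{\sin y}.
\end{equation}
Conversely, any $c>0$ and any measurable $\alpha_\pm:\R\to[0,1]$ define a function $L\in\mathcal L$ by \eqref{fact}. Reflection in the line $y=\pi/2$ preserves $c$ and interchanges the signs $+$ and $-$. So each statement below has a \emph{mirror image}.

We put $\alpha=\alpha_++\alpha_-$ and
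\[
D_\pm(s)=\exp\int_0^s\alpha_\pm,\qquad D=cD_+D_-,\qquad T(s)=\int_0^sD .
\]
The functions $D_\pm$ and $D$ are increasing, $\log D_\pm$ is $1$-Lipschitz, and $\log D$ is $2$-Lipschitz. Let $S:[0,\infty)\to[0,\infty)$ be the inverse of $T$. The \emph{widths of $L$} are
\begin{equation}\label{widths}
\delta_\pm(t)=\frac c2+\int_0^t\alpha_\pm(S(x))\,dx=\frac c2+\int_0^{S(t)}\alpha_\pm D .
\end{equation}

\begin{lemma}\label{pairs}
The widths of $L$ form an admissible pair, with $\Delta=D\circ S$ and $S=2a$. Every admissible pair consists of the widths of some $L\in\mathcal L$.
\end{lemma}
\begin{proof}
Admissibility is clear. Since $D'=\alpha D$, we have $\Delta=D\circ S$, and so $S'=1/\Delta$.

Given an admissible pair, $2a$ is a $C^1$ diffeomorphism of $[0,\infty)$ onto itself, because $\Delta(t)\le\Delta(0)+2t$. Let $c=\Delta(0)$, let $\alpha_\pm(2a(t))=\delta_\pm'(t)$ for almost every $t>0$, and let $\alpha_\pm=0$ on $(-\infty,0)$. Then $D(2a(t))=c\exp\int_0^t\Delta'/\Delta=\Delta(t)$. Hence $T(2a(t))=t$, and \eqref{widths} returns the given pair.
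\end{proof}

\subsection{Estimates for generators}
We will use the average
\[
A(s)=\frac12\int_\R\alpha(\sigma)e^{-|s-\sigma|}\,d\sigma .
\]
It satisfies $0\le A\le2$, $|A'|\le A$, and $A-A''=\alpha$ almost everywhere.

\begin{lemma}\label{est}
{\rm(a)} $\int_0^sAD\lesssim D(s)$ for $s\ge0$. The function $AD^{-1/2}$ is integrable on $(0,\infty)$ and tends to $0$ at $+\infty$.\\
{\rm(b)} $|L(\zeta)|\lesssim1/(D(s)\sin y)$ in $\Sigma$.\\
{\rm(c)} There is a closed set $G\subset\R$, which meets every interval of length $1$ in a set of measure at least $1/2$, such that for $s\in G\cap[0,\infty)$ and $0<y<\pi$,
\[
|L(s+iy)|\asymp\frac1{D(s)},\qquad |H(s+iy)-T(s)|\lesssim D(s).
\]
\end{lemma}
\begin{proof}
Since $\int_0^s(A-\alpha)=A'(s)-A'(0)$ is bounded, $D(s)\asymp c\exp\int_0^sA$. This gives both integral estimates in (a). The function $AD^{-1/2}$ varies by a bounded factor on each unit interval, so it tends to $0$.

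Next,
\begin{equation}\label{FD}
\Big|\log\frac{F_\pm(\zeta)}{D_\pm(s)}\Big|
=\Big|\int_\R\alpha_\pm(\sigma)\Big(\frac{e^\zeta}{e^\zeta\pm e^\sigma}-\chi_{(-\infty,s)}(\sigma)\Big)d\sigma\Big|
\le\int_\R\frac{\alpha_\pm(\sigma)\,d\sigma}{|e^{|s-\sigma|+iy}\pm1|}.
\end{equation}
On the line $y=\pi/2$ this yields $|\log(DL)|\le2A\le4$, and hence $|H'-D|\lesssim AD$. By (a),
\begin{equation}\label{mid}
|H(s+i\pi/2)-T(s)|\lesssim D(s),\qquad s\ge0.
\end{equation}
The Schwarz-Pick Lemma gives $|P'(w)|\le|P(w)|/\Im w$, so $|\partial_y\log|L||\le1/\sin y$. Integrating from $y=\pi/2$, we obtain (b).

To prove (c), fix $k\in\R$. The function $\psi=\log(D(k)L)$ satisfies $|\Im\psi|\le\pi$ and $|\psi(k+i\pi/2)|\le4$. Thus $\psi(k+\kappa(z))$ has norm $\lesssim1$ in the Hardy space $H^2(\D)$. The vertical segments with $k\le s\le k+1$ correspond to geodesics of $\D$ that pass within distance $1/2$ of the origin. Each of these lies in the union of two Stolz regions of fixed aperture with vertices at its endpoints, and the endpoints are bi-Lipschitz functions of $s$. By the Hardy-Littlewood theorem on the non-tangential maximal function,
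\[
\int_k^{k+1}\sup_{0<y<\pi}|\psi(s+iy)|^2\,ds\lesssim1 .
\]
By Chebyshev's inequality, the set $G=\{s:\sup_y|\log(D(s)|L(s+iy)|)|\le C\}$ has the required density if $C$ is a large absolute constant. For $s\in G$ we have $|H'(s+iy)|\asymp D(s)$, and the last assertion follows from \eqref{mid}.
\end{proof}

The function $F_+$ is holomorphic for $|y|<\pi$ and positive on $\R$. The following harmonic function will measure the distance of an orbit from the lower edge of $\Sigma$:
\[
W(\zeta)=\Im\int_0^\zeta F_+=\int_0^y|F_+(s+ix)|\cos\theta_+(s+ix)\,dx .
\]

\begin{lemma}\label{W}
Let $0<\epsilon<1$. For $0<y\le\pi-\epsilon$ we have, with constants depending only on $\epsilon$,
\[
|F_+(\zeta)|\asymp D_+(s),\quad W(\zeta)\asymp yD_+(s),\quad |\partial_s\theta_+|\lesssim yA(s),\quad|\partial_y\theta_+|\lesssim A(s).
\]
\end{lemma}
\begin{proof}
The first estimate follows from \eqref{FD}. The last two hold because $K_+$ and its first derivatives are $O(e^{-|s-\sigma|})$ in this region. The first estimate gives $|W|\lesssim yD_+$. Since $\theta_+\le y$, it also gives $W\gtrsim yD_+$ for $y\le1$.

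By Harnack's inequality, it remains to show that $W\ge0$ in $\Sigma$. We have $\partial_sW=\Im F_+\ge0$. Fix $y$ and let $s\to-\infty$. If $\int_{-\infty}^0\alpha_+=\infty$, then $D_+(s)\to0$, and so $W(s+iy)\to0$. Otherwise $\theta_+(s+ix)\to0$ uniformly for $0<x\le y$, and so $W(s+iy)$ is eventually positive. In both cases $W\ge0$.
\end{proof}

\subsection{Two classical theorems}
The first is due to Hayman and Wu \cite{HW} for lines. Bishop and Jones \cite[Theorem 3]{BJ} proved it for all connected Ahlfors regular sets.

\begin{thmA}
Let $\Lambda$ be the graph of a Lipschitz function. There is a constant $C_\Lambda$ such that, for every conformal map $\Phi:\D\to\C$, the length of $\Phi^{-1}(\Lambda)$ is at most $C_\Lambda$.
\end{thmA}

The second is due to Valiron \cite{Val} when $\lambda>1$, and to Pommerenke \cite{Pom} when $\lambda=1$.

\begin{thmB}
Let $\varphi$ be a non-elliptic self-map of the upper half-plane with Denjoy-Wolff point $\infty$, and let $\lambda=\inf\Im\varphi(w)/\Im w\ge1$. Then every orbit $(w_n)$ satisfies $w_{n+1}/w_n\to\lambda$ and $\Im w_{n+1}/\Im w_n\to\lambda$.
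\end{thmB}

\section{The path of an orbit}
We now attach a function $L$ and a path $\Gamma:\zeta(t)=s(t)+iy(t)$, $t\ge0$, to every non-elliptic map or semigroup.

For a semigroup, $L\in\mathcal L$ is its generator in $\Sigma$, and $\zeta(t)=\kappa(z_t)$. We put $\zeta_*(t)=\zeta(t)$.

For a map $f$, we let
\[
L(\zeta)=\kappa\circ f\circ\kappa^{-1}(\zeta)-\zeta .
\]
We put $\zeta(n)=\kappa(z_n)$, extend $\zeta$ affinely to each interval $[n,n+1]$, and put $\zeta_*(t)=\zeta(\lfloor t\rfloor)$.

In both cases $\zeta(0)=i\pi/2$, and the right derivative of $\zeta$ is
\[
\zeta'(t)=L(\zeta_*(t)).
\]
Integrals over $\Gamma$ are taken with respect to $|d\zeta|=|\zeta'(t)|\,dt$. \emph{In Sections 3--5, constants are absolute for semigroups, and may depend on $f$ for maps.}

\begin{lemma}\label{path}
{\rm(a)} $L\in\mathcal L$.\\
{\rm(b)} $\rho_\Sigma(\zeta(t),\zeta_*(t))\lesssim1$ and $|\zeta'(t)|\asymp|L(\zeta(t))|$. For maps, $|\zeta'(t)|\lesssim\sin y(t)$.\\
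{\rm(c)} $s(t)\ge0$, $s(t)\to\infty$, and $e^{s(t)}\sin y(t)\gtrsim e^{s(t')}\sin y(t')$ for $t\ge t'$.\\
{\rm(d)} There is $t_0\ge0$ such that $|\frac d{dt}H(\zeta(t))-1|\le\frac12$ for $t\ge t_0$. For semigroups, $H(\zeta(t))=t$ and $t_0=0$.
\end{lemma}
\begin{proof}
Only maps require a proof. By concavity and Julia's Lemma,
\[
\Re L+\cot y\,\Im L\ge u(\zeta+L(\zeta))-u(\zeta)\ge0 .
\]
This says that $\Im(e^\zeta L)\ge0$, which is (a).

The hyperbolic distance between consecutive vertices of $\Gamma$ is at most $\rho_\D(0,z_1)$. Part (b) now follows from the convexity of hyperbolic disks and from \eqref{fact}. By concavity, $u(\zeta(t))\ge u(\zeta_*(t))$. The right side is nonnegative and increases with $t$, and by (b) the two sides differ by $O(1)$. Together with $z_n\to\tau$, this gives (c).

For (d), let $\varphi$ be the map $f$ in the variable $w=e^\zeta$, and let $w_n=e^{\zeta(n)}$. The function $Q(w)=\varphi(w)-\lambda w$ has $\Im Q\ge0$. By Theorem B, $Q(w_n)/w_n\to0$ and $\Im Q(w_n)/\Im w_n\to0$. By the Schwarz-Pick Lemma and Harnack's inequality, $|Q'|\le\Im Q/\Im w\to0$ uniformly on hyperbolic disks of fixed radius about $w_n$. Hence $Q(w)/w\to0$ on these disks as well. It follows that $L'=w\varphi'/\varphi-1$ tends to $0$ along $\Gamma$. Since $|\zeta(t)-\zeta_*(t)|\le|L(\zeta_*(t))|$, we conclude that
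\[
\frac d{dt}H(\zeta(t))=\frac{L(\zeta_*(t))}{L(\zeta(t))}\to1.\qedhere
\]
\end{proof}

From now on, the notation of Section 2 refers to this function $L$.

\begin{lemma}\label{carl}
{\rm(a)} For every $k\in\R$, the part of $\Gamma$ in $\{k\le s\le k+1\}$ has length $\lesssim1$.\\
{\rm(b)} Let $m$ be a positive function on $\R$ such that $\log m$ is $2$-Lipschitz. Let $\Gamma'$ be a subarc of $\Gamma$ on which $s'\le s\le s''$ and $y\ge m(s)$. Then
\[
\int_{\Gamma'}\frac{\theta_-}{\sin y}\,|d\zeta|\lesssim1+\int_{s'-1}^{s''+1}\frac{\alpha_-(\sigma)}{\min(1,m(\sigma))}\,d\sigma .
\]
\end{lemma}
\begin{proof}
For $\sigma\in\R$ and $0<\epsilon\le1$, the function
\[
\Theta(\zeta)=\frac{e^\zeta-e^{\sigma+i\epsilon}}{e^\zeta-e^{\sigma-i\epsilon}}
\]
maps $\Sigma$ conformally onto $\D$. By Lemma \ref{path}(d), for $t\ge t_0$ the point $H(\zeta(t))$ moves injectively along a fixed Lipschitz graph, which is the real line for semigroups. We apply Theorem A to $H\circ\Theta^{-1}$. The length of $\Theta(\zeta([0,t_0]))$ is at most the hyperbolic length of $\zeta([0,t_0])$. Hence, uniformly in $\sigma$ and $\epsilon$,
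\begin{equation}\label{hw}
\int_\Gamma|\Theta'|\,|d\zeta|=\int_\Gamma\frac{\sin\epsilon\;|d\zeta|}{\cosh(s-\sigma)-\cos(y+\epsilon)}\lesssim1 .
\end{equation}
Taking $\epsilon=1$ and $\sigma=k$, we get (a).

The integral in (b) equals $\int_\R\alpha_-(\sigma)\int_{\Gamma'}K_-(\zeta,\sigma)|d\zeta|\,d\sigma$. If $\sigma\notin[s'-1,s''+1]$, then $K_-\lesssim e^{-|s-\sigma|}$ on $\Gamma'$. By (a), these $\sigma$ contribute $O(1)$.

For the remaining $\sigma$, take $\epsilon=\min(1,m(\sigma))$. At each point of $\Gamma'$, either $|s-\sigma|\ge1$ or $y\ge e^{-2}m(\sigma)$. Thus $\epsilon^2\lesssim|\zeta-\sigma|^2\lesssim\cosh(s-\sigma)-\cos y$, and so
\[
\cosh(s-\sigma)-\cos(y+\epsilon)\lesssim\cosh(s-\sigma)-\cos y .
\]
Now \eqref{hw} gives $\int_{\Gamma'}K_-(\zeta,\sigma)|d\zeta|\lesssim1/\epsilon$, and (b) follows.
\end{proof}

\section{The orthogonal speed is given by the sum of the widths}
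Let $\bar s(t)=\max\{s(t'):0\le t'\le t\}$. We first show that $H$ measures time along $\Gamma$ with sufficient accuracy.

\begin{lemma}\label{clock}
For all $t\ge0$, $|H(\zeta(t))-t|\lesssim D(\bar s(t))$.
\end{lemma}
\begin{proof}
For semigroups the left side is zero. For a map, we claim that
\begin{equation}\label{ylow}
\sin y(t)\gtrsim1/D(s(t)).
\end{equation}
If $s(t)\le1$, this follows from Lemma \ref{path}(c). Otherwise there is $t'\le t$ with $s(t')\in G\cap[s(t)-1,s(t)]$. By Lemma \ref{path}(b),(c) and Lemma \ref{est}(c),
\[
\sin y(t)\gtrsim\sin y(t')\gtrsim|L(\zeta(t'))|\gtrsim1/D(s(t)),
\]
as claimed.

For $n\le t<n+1$, the ratio $L(\zeta_*(t))/L(\zeta(t))$ has bounded logarithm. So \eqref{fact} gives
\[
\Big|\frac d{dt}H(\zeta(t))-1\Big|\lesssim\int_{[\zeta(n),\zeta(n+1)]}\frac{\theta_-+\theta_+}{\sin y}\,|d\zeta| .
\]
We integrate in $t$. By \eqref{ylow}, we can apply Lemma \ref{carl}(b) and its mirror image, with $m$ a constant multiple of $1/D$. This yields, for a constant $C$,
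\[
|H(\zeta(t))-t|\lesssim1+\int_{-1}^{\bar s(t)+C}\alpha D\lesssim D(\bar s(t)).\qedhere
\]
\end{proof}

By \eqref{speeds} and Lemma \ref{pairs}, the next result is the estimate \eqref{orth} for the widths of $L$.

\begin{theorem}\label{To}
For all $t\ge0$, $|s(t)-S(t)|\lesssim1$.
\end{theorem}
\begin{proof}
For $\sigma\ge0$, let $t[\sigma]$ be the first time at which $s(t)=\sigma$. By Lemmas \ref{est}(c) and \ref{path}(b), $|s'(t)|\lesssim1/D(\sigma)$ whenever $s(t)\in G\cap[\sigma,\infty)$. For a positive integer $N$, the set $G\cap[\sigma,\sigma+N]$ has measure at least $N/2$. Hence there is a constant $c_0>0$ such that
\begin{equation}\label{cross}
t[\sigma+N]-t[\sigma]\ge c_0ND(\sigma).
\end{equation}
For $\sigma\in G$, Lemmas \ref{est}(c) and \ref{clock} give
\begin{equation}\label{first}
|t[\sigma]-T(\sigma)|\lesssim D(\sigma).
\end{equation}
This extends to all $\sigma\ge0$, because $t[\sigma]$ is nonnegative and increasing, $G$ meets every unit interval, and $T(\sigma+1)-T(\sigma-1)\lesssim D(\sigma)$. If $N$ is a large constant, \eqref{cross} and \eqref{first} imply
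\[
t[\sigma]\le T(\sigma)+ND(\sigma)\le T(\sigma+N),\qquad t[\sigma+N]>T(\sigma).
\]
Therefore $|\bar s(t)-S(t)|\le N$.

It remains to bound $\bar s-s$. For semigroups this difference vanishes by \cite[Theorem 1.1]{BK}; the following argument covers both cases. Let $\sigma\in G$ with $\sigma>\bar s(t_0)$, and suppose that $s(t')=\sigma$. By Lemmas \ref{path}(d) and \ref{est}(c),
\[
\tfrac12(t'-t[\sigma])\le|H(\zeta(t'))-H(\zeta(t[\sigma]))|\lesssim D(\sigma).
\]
After enlarging $N$, we get $t'<t[\sigma+N]$ from \eqref{cross}. So the path never returns to the level $\sigma$ once it has reached the level $\sigma+N$.

If $\bar s(t)>\bar s(t_0)+N+1$, we choose $\sigma\in G\cap[\bar s(t)-N-1,\bar s(t)-N]$ and conclude that $s(t)>\bar s(t)-N-1$. For all other $t$ we have $0\le s(t)\le\bar s(t)\lesssim1$.
\end{proof}

\section{The tangential speed is given by the ratio of the widths}
We compare $y(t)$ with the function
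\[
\eta(s)=\frac{\delta_-(T(s))}{D(s)},\quad s\ge0;\qquad\eta(s)=\frac12,\quad s<0 .
\]
It is continuous, takes values in $(0,1)$, and its mirror image is $1-\eta$. By \eqref{widths}, $\eta'=\alpha_--\alpha\eta$ for almost every $s>0$. Equivalently,
\begin{equation}\label{eta}
(\eta D_+)'=(1-\eta)\,\alpha_-D_+ .
\end{equation}
We will show that $W\asymp yD_+$ grows along $\Gamma$ in the same way.

\begin{lemma}\label{dW}
Let $0<\epsilon<1$. There are constants $c_1,c_2>0$ and an integrable function $r\ge0$ on $[0,\infty)$, depending on $\epsilon$, such that whenever $y(t)\le\pi-\epsilon$,
\[
c_1\frac{\sin\theta_-(\zeta)}y|\zeta'|-r\le\frac d{dt}\log W(\zeta(t))\le c_2\frac{\sin\theta_-(\zeta)}y|\zeta'|+r .
\]
For semigroups, $r=0$.
\end{lemma}
\begin{proof}
Put $E=\theta_+(\zeta)-\theta_+(\zeta_*)$. Then
\[
\frac d{dt}\log W=\frac{\Im(F_+(\zeta)L(\zeta_*))}{W(\zeta)}=\frac{|F_+(\zeta)|}{W(\zeta)}\,|\zeta'|\sin(\theta_-(\zeta_*)+E).
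\]
By Lemma \ref{W}, $|F_+|/W\asymp1/y$. For semigroups $E=0$, and we are done.

Consider a map. On the segment $[\zeta_*,\zeta]$, the quantities $y$, $\pi-y$, $A(s)$, and $\sin\theta_-\asymp\theta_-(\pi-\theta_-)$ vary by bounded factors; for the last one we use Harnack's inequality. Moreover,
\[
|\Im\zeta'|=|\zeta'|\,|\sin(\theta_-(\zeta_*)-\theta_+(\zeta_*))|\lesssim|\zeta'|(\sin\theta_-+y).
\]
The derivative bounds in Lemma \ref{W} now give
\[
|E|\lesssim A|\zeta'|\sin\theta_-+A|\zeta'|\,y .
\]
We have $|\zeta'|\lesssim\sin y$ and, by Lemma \ref{est}(b), $|\zeta'|\lesssim1/(D\sin y)$. Thus $|\zeta'|\lesssim D^{-1/2}$, and $A|\zeta'|\to0$ by Lemma \ref{est}(a). So for large $t$, the first term in the bound for $E$ is absorbed by $\sin\theta_-(\zeta_*)$, and the assertion holds with $r$ a constant multiple of $A|\zeta'|^2$. By Lemmas \ref{carl}(a) and \ref{est}(a),
\[
\int_0^\infty A|\zeta'|^2\,dt\lesssim\int_\Gamma AD^{-1/2}\,|d\zeta|\lesssim\int_0^\infty AD^{-1/2}\,ds<\infty .
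\]
On the remaining bounded interval of times, we let $r$ be a large constant.
\end{proof}

\begin{lemma}\label{low}
For all $t\ge0$, $y(t)\gtrsim\eta(s(t)-1)$.
\end{lemma}
\begin{proof}
We may assume that $y(t)<1$. Let $t_1$ be the last time before $t$ with $y(t_1)=1$, let $s_1=s(t_1)$, and let $\Gamma'$ be the subarc corresponding to $[t_1,t]$. We apply Lemma \ref{dW} to the derivative of $W(\zeta(t))\exp\int_0^tr$. Using $W\asymp yD_+$, we obtain
\begin{equation}\label{low1}
y(t)D_+(s(t))\gtrsim D_+(s_1)+\int_{\Gamma'}D_+\sin\theta_-\,|d\zeta| .
\end{equation}

Let $s_1<\sigma<s(t)-1$, and let $t'$ be the first time after $t_1$ with $s(t')=\sigma$. The left derivative of $\zeta$ at $t'$ has nonnegative real part. It equals $L(\xi)$ for a point $\xi$ at bounded hyperbolic distance from $\zeta(t')$. Hence $\theta_-(\xi)-\theta_+(\xi)\le\pi/2$. Since $\theta_-+\theta_+\le\pi$, we get $\theta_-(\xi)\le3\pi/4$.

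Let $B$ be the Euclidean disk with center $\zeta(t')$ and radius $y(t')/2$. By Harnack's inequality, $\theta_-\le\pi-c_3$ on $B$, where $c_3>0$ is a constant. The arc $\Gamma'$ joins the center of $B$ to a point outside $B$, so it has length at least $y(t')/2$ in $B$. On $B$ we have $K_-(\zeta,\sigma)\sin y\gtrsim1/y(t')$ and $D_+(s)\asymp D_+(\sigma)$. Thus, if $\Gamma''$ is the part of $\Gamma'$ on which $\theta_-\le\pi-c_3$, then
\[
\int_{\Gamma''}D_+(s)K_-(\zeta,\sigma)\sin y\,|d\zeta|\gtrsim D_+(\sigma).
\]
We multiply by $\alpha_-(\sigma)$ and integrate over $s_1<\sigma<s(t)-1$. Since $\sin\theta_-\gtrsim\theta_-$ on $\Gamma''$, Fubini's theorem and \eqref{low1} give
\[
y(t)D_+(s(t))\gtrsim D_+(s_1)+\int_{s_1}^{\max(s_1,s(t)-1)}\alpha_-D_+ .
\]
By \eqref{eta} and the monotonicity of $D_+$, the right side is at least $(\eta D_+)(s(t)-1)$. The lemma follows.
\end{proof}

\begin{lemma}\label{up}
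There is a constant $N$ such that $y(t)\lesssim\eta(s(t)+N)$ for all $t\ge0$.
\end{lemma}
\begin{proof}
By Theorem \ref{To}, we can choose $N$ so that $\bar s(t)\le s(t)+N-1$ for all $t$. Fix $t$ and let $s_2=s(t)+N$. We may assume that $\eta(s_2)<1/2$. Let $s_0$ be the last point of $[0,s_2]$ at which $\eta=1/2$, and put $\ell=\eta(s_2)D_+(s_2)$. Since $\eta\le1/2$ on $[s_0,s_2]$, \eqref{eta} gives
\begin{equation}\label{ell}
2\ell\ge D_+(s_0)+\int_{s_0}^{s_2}\alpha_-D_+ .
\end{equation}
Let $Y(t')=y(t')D_+(s(t'))$. It suffices to show that $Y(t)\lesssim\ell$, so we assume that $Y(t)>20\ell$.

If $s(t')\le s_0+1$, then $Y(t')\le\pi eD_+(s_0)<20\ell$. In particular, $Y(0)<20\ell$. Let $t_1$ be the last time before $t$ with $Y(t_1)=20\ell$. Let $\Gamma'$ be the subarc corresponding to $[t_1,t]$, and let $[s',s'']$ be the range of $s$ on $\Gamma'$. Then
\[
s_0+1\le s'\le s''\le s_2-1 .
\]
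Hence $1-\eta(s-1)\ge1/2$ on $\Gamma'$. The mirror image of Lemma \ref{low} shows that $\pi-y\gtrsim1$ on $\Gamma'$. So Lemmas \ref{W} and \ref{dW} apply there, with an $\epsilon$ independent of $t$.

On $\Gamma'$ we have $y\ge m(s)$, where $m=20\ell/D_+$. Since $m(s')<\pi$, we have $m\le\pi e$ on $[s'-1,\infty)$. By Lemmas \ref{dW} and \ref{carl}(b), and by \eqref{ell},
\[
\log\frac{W(\zeta(t))}{W(\zeta(t_1))}\lesssim1+\int_{\Gamma'}\frac{\theta_-}{\sin y}\,|d\zeta|\lesssim1+\frac1\ell\int_{s_0}^{s_2}\alpha_-D_+\le3 .
\]
As $W\asymp Y$ on $\Gamma'$, we conclude that $Y(t)\lesssim Y(t_1)=20\ell$.
\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Th1}]
(a) We show that the widths of $L$ describe the speeds. The estimate \eqref{orth} is Theorem \ref{To}. Let $\mu=\min(\eta,1-\eta)$. Lemmas \ref{low} and \ref{up}, together with their mirror images, give
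\[
\mu(s(t)-1)\lesssim\sin y(t)\lesssim\mu(s(t)+N).
\]
The function $\mu$ is continuous, and constant on $(-\infty,0]$. Hence there is $\sigma\ge0$ with $s(t)-1\le\sigma\le s(t)+N$ and $\mu(\sigma)\asymp\sin y(t)$. Let $t^*=T(\sigma)$. Then $a(t^*)=\sigma/2=a(t)+O(1)$, and
\begin{equation}\label{siny}
\sin y(t)\asymp\frac{\delta(t^*)}{\Delta(t^*)}\asymp e^{-2b(t^*)} .
\end{equation}
By \eqref{speeds}, this is \eqref{tang}.

(b) By Lemma \ref{pairs}, the given pair consists of the widths of some $L\in\mathcal L$. We have just shown that these describe the speeds of the semigroup generated by $L$.
\end{proof}

\section{The possible rates of convergence}
We first read off the step from the widths.

\begin{lemma}\label{step}
Let $\delta_\pm$ be the widths of the function $L$ attached to $f$, or to $(\phi_t)$. Then $f$, respectively $\phi_1$, has positive step if and only if $\delta$ is bounded.
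\end{lemma}
\begin{proof}
Choose $t_k\to\infty$ with $s(t_k)\in G$. By Lemmas \ref{est}(c) and \ref{path}(b), and by \eqref{siny},
\[
\frac{\sin y(t_k)}{|\zeta'(t_k)|}\asymp\delta(t_k^*),\qquad t_k^*\to\infty .
\]
For a map, the left side is comparable to $1/\rho_\D(z_n,z_{n+1})$ with $n=\lfloor t_k\rfloor$, and the assertion follows by monotonicity.

For a semigroup, Koebe's theorem shows that the left side is comparable to $\dist(t_k,\partial\Omega)$. The function $\dist(t,\partial\Omega)$ is increasing, because $\Omega+x\subset\Omega$ for $x\ge0$. By the comparison of the hyperbolic and quasihyperbolic metrics, it is bounded if and only if $\rho_\Omega(n,n+1)=\rho_\D(z_n,z_{n+1})$ does not tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $k\in\{1,2\}$, and let $g$ be a continuous positive function tending to $0$. We claim that $\log g$ and $g^{-k}$ are convex if and only if
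\begin{equation}\label{g}
g(t)=g(0)\exp\Big(-\int_0^t\frac{dx}{\Delta(x)}\Big)
\end{equation}
for an increasing $k$-Lipschitz function $\Delta$ with $\Delta(0)>0$.

Indeed, convexity of $\log g$ means that \eqref{g} holds with $\Delta$ positive and increasing on $(0,\infty)$. Convexity of $g^{-k}$ then means that $g^{-k}/\Delta$ is increasing, that is,
\[
\log\Delta(t')-\log\Delta(t)\le k\int_t^{t'}\frac{dx}{\Delta(x)},\qquad 0<t<t'.
\]
This holds if and only if $\Delta(0+)>0$ and $\Delta$ is locally Lipschitz with $\Delta'\le k$. The claim is proved.

Now (a) implies (c), by Theorem \ref{Th1}(a) and \eqref{dict}, with $g=e^{-2a}$. If (c) holds, we write $g$ as in \eqref{g} and apply Theorem \ref{Th1}(b) to $\delta_\pm=\Delta/2$; this gives (b). Clearly, (b) implies (a).

We turn to the last assertion. If $g^{-1}$ is convex, then $\delta_-=\Delta(0)/2$ and $\delta_+=\Delta-\Delta(0)/2$ form an admissible pair. By Lemma \ref{step}, the corresponding semigroup has positive step.

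Conversely, let $f$ have positive step. By Lemma \ref{step}, one of its widths is bounded, say by $B$. The function
\[
\widetilde\Delta(t)=\min_{0\le x\le t}\,(\Delta(x)+t-x)
\]
is increasing and $1$-Lipschitz, and $\Delta-B\le\widetilde\Delta\le\Delta$. On the open set where $\widetilde\Delta<\Delta$, we have $\widetilde\Delta'=1$. Therefore
\[
0\le\int_0^\infty\Big(\frac1{\widetilde\Delta}-\frac1\Delta\Big)\le B\int_0^\infty\frac{\widetilde\Delta'}{\widetilde\Delta^2}\le\frac B{\Delta(0)} .
\]
So $g(t)=\exp(-\int_0^t1/\widetilde\Delta)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Suppose that $f$ has the stated rates, and take a pair that describes its speeds. By \eqref{dict},
\[
2a(n)=(p+o(1))\log n,\qquad 2b(n^*)=(q-p+o(1))\log n,
\]
and $n^*\asymp n$ for large $n$, by \eqref{tstar}. The bound $\Delta(t)\le\Delta(0)+2t$ gives $p\ge1/2$. The bound $0\le2b(t)\le\log(1+t/\delta(0))$ gives $p\le q\le p+1$.

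If $q>p$, then $b(n^*)\to\infty$, and so $\delta(n^*)=o(n)$. Since $\delta$ is increasing, $\delta(t)=o(t)$. Hence $\Delta(t)\le(1+o(1))t$, which forces $p\ge1$.

For the converse we use Theorem \ref{Th1}(b). If $p=q\ge1/2$, we take $\delta_\pm(t)=(1+t)/(2p)$. If $1\le p<q\le p+1$, we take
\[
\delta_+(t)=\frac{1+t}p,\qquad\delta_-(t)=\frac{(1+t)^{1+p-q}}p .
\]
In both cases the pair is admissible, $2a(t)=p\log(1+t)+O(1)$, and $2b(t)=(q-p)\log(1+t)$. The result follows from \eqref{dict} and \eqref{tstar}.
\end{proof}

\section{The total speed can lose half of its value}\label{total}

\begin{proof}[Proof of Theorem \ref{Th4}]
Since $s\ge-\log\sin y$ along the orbit, \eqref{speeds} gives Bracci's inequality $v\le2v^o+O(1)$. As $a$ is increasing, we obtain for $t'\ge t$,
\[
v(t')\ge v^o(t')-O(1)\ge v^o(t)-O(1)\ge\tfrac12v(t)-O(1).
\]

For the example, let $t_n=e^{n!}$, $n\ge1$. Let $\delta_+(t)=1+t$ and $\delta_-(0)=1$, and let $\delta_-$ have slope $1$ on the intervals $[t_n,2t_n]$ and slope $0$ elsewhere. Consider the semigroup provided by Theorem \ref{Th1}(b), and put $x_n=t_n/n$, $x_n'=nt_n$, $n\ge2$.

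We have $\Delta(t)\ge1+t$ for all $t$, and $\delta_-(t)\le1+2t_{n-1}$ for $t\le t_n$. Since $\log t_{n-1}=o(\log t_n)$, both $a(x_n)$ and $a(x_n')$ equal $(\frac12+o(1))\log t_n$.

Let $n$ be large. By \eqref{tstar}, the time $t^*$ belonging to $x_n$ is comparable to $t_n/n$, and hence less than $t_n$. So $v^T(x_n)=(\frac12+o(1))\log t_n$. The time $t^*$ belonging to $x_n'$ is comparable to $nt_n$, and hence $\delta_-(t^*)\ge t_n$. So $v^T(x_n')=O(\log n)$. By \eqref{dict},
\[
v(x_n)=(1+o(1))\log t_n,\qquad v(x_n')=(\tfrac12+o(1))\log t_n.\qedhere
\]
\end{proof}

Sudden drops of the tangential speed are also the reason for the time $t^*$ in \eqref{tang}. For large $R$, consider the Koenigs domain $\Omega=\C\setminus\{x-i:x\le R\}$, the basic domain of the construction in \cite[Section 4]{BK}. In the right half-plane, the orbit is $w_t=\sqrt{t-R+i}$, and
\[
e^{2v^o(t)}=\frac{|w_t-i\Im w_0|}{\Re w_0},\qquad e^{-2v^T(t)}\asymp\frac{\Re w_t}{|w_t-i\Im w_0|}.
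\]
For $R/2\le t\le2R$ we have $|w_t-i\Im w_0|\asymp\sqrt R$. Hence $v^o(R)-v^o(R/2)=O(1)$, while $e^{-2v^T}$ grows from the order $R^{-1/2}$ at $t=R$ to the order $R^{-1/4}$ at $t=R+\sqrt R$. On the other hand, a pair that satisfies \eqref{orth} with an absolute constant has $\Delta(R)\gtrsim R$. So $\delta/\Delta$ increases by at most $O(R^{-1/2})$ between these two times. Thus Theorem \ref{Th1}, with its absolute constant, would be false with $t^*=t$.

\end{document}
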